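\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\prsat}{sat^\ast}
\newcommand{\edge}[1]{\;\overset{\text{#1}}{\rule[0.5ex]{2.4em}{0.5pt}}\;}

\title{A short proof of the general lower bound\\ for proper rainbow saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{proper rainbow saturation number} $\prsat(n,H)$ is the least number of edges in an $n$-vertex graph that is edge-maximal subject to having a proper edge-colouring with no rainbow copy of $H$. Lane and Morrison proved that $\prsat(n,H)\ge n-1$ when $H$ is connected and has diameter at least $5$. We prove this in a few lines, with no case analysis. The argument applies to every connected $H$ for which the bound holds for all $n$. We also shorten the proof of their asymptotically matching upper bound for caterpillars.
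\end{abstract}

\section{Introduction}

An edge-colouring is \emph{proper} if no two edges of the same colour share a vertex, and a subgraph is \emph{rainbow} if no colour appears on it twice. A graph $G$ is called \emph{properly rainbow $H$-saturated} when it meets two conditions:
\begin{enumerate}
\item[(1)] some proper edge-colouring of $G$ has no rainbow copy of $H$;
\item[(2)] no graph obtained from $G$ by joining two non-adjacent vertices has such a colouring.
\end{enumerate}
We write $\prsat(n,H)$ for the least number of edges in such a graph on $n$ vertices. Bushaw, Johnston, and Rombach~\cite{BJR} defined this parameter, combining the saturation problem of Erd\H{o}s, Hajnal, and Moon~\cite{EHM} with the rainbow Tur\'an problem of Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV}.

Our main subject is the general lower bound of Lane and Morrison.

\begin{theorem}[Lane, Morrison~{\cite[Theorem 1.1]{LM}}]\label{thm:LM}
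If a connected graph $H$ has diameter at least $5$, then $\prsat(n,H)\ge n-1$ for every $n\in\mathbb N$.
\end{theorem}

We give a short proof of a stronger statement. For $k\ge4$, the \emph{subdivided star} $T_k^*$ is $K_{1,k-2}$ with one edge subdivided once.

\begin{restatable}{theorem}{genlower}\label{thm:lower}
If a connected graph $H$ has at least three edges and is not a subdivided star, then $\prsat(n,H)\ge n-1$ for every $n\in\mathbb N$.
\end{restatable}

Subdivided stars have diameter $3$, so Theorem~\ref{thm:LM} follows at once. None of the exceptions can be removed. Indeed, $\prsat(n,K_2)=0$ and $\prsat(n,P_3)=\lfloor n/2\rfloor$, while~\cite[Theorem 6.1]{LM} gives
\begin{equation}\label{eq:star}
\prsat(n,T_k^*)=n-\left\lfloor\frac{n+k-1}{k+1}\right\rfloor\le n-2\qquad\text{for } k\ge4 \text{ and } n\ge k+3.
\end{equation}

Several other cases of Theorem~\ref{thm:lower} were known. Lane and Morrison treated brooms of diameter $4$ by a separate, longer argument~\cite[Section 3]{LM}, and connected graphs containing a cycle in~\cite[Theorem 1.5]{LM2}. Independently, Baker, Gomez-Leos, Halfpap, Heath, Martin, Miller, Parker, Pungello, Schwieder, and Veldt~\cite{Baker} proved the bound for paths on at least five vertices, and noted that it extends to all trees of diameter at least $4$.

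The proof of Theorem~\ref{thm:LM} in~\cite{LM} adds an edge \emph{inside} a tree component. This requires a classification of the subtrees near a deepest branch vertex, several local recolourings, and a check that none of them creates a rainbow $H$. We add an edge \emph{between} two tree components. Then it is enough to rename colours, and one renaming rule works for every pair of trees and every $H$. The idea of joining two tree components is not new: it is used in~\cite{LM2} when $H$ contains a cycle, where colours play no role. We believe that the proof in~\cite{Baker} also works by ruling out two tree components, but we have not been able to compare its details with ours.

Theorem~\ref{thm:LM} is tight up to an additive constant for many caterpillars. Here a \emph{caterpillar} is a tree whose non-leaf vertices form a path, called its \emph{central path}.

\begin{restatable}[Lane, Morrison~\cite{LM}]{theorem}{caterpillar}\label{thm:cat}
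Suppose that $T$ is a caterpillar on $k$ vertices whose central path $v_1,\ldots,v_\ell$ satisfies $\ell\ge4$ and $\deg_T(v_\ell)=2$. If $n\ge(k+1)2^{\ell-2}$, then
\[\prsat(n,T)\le n+(\ell-3)2^{\ell-3}.\]
\end{restatable}

We prove this too, so that both halves of the estimate $\prsat(n,T)=n+O(1)$ are self-contained here. For this half we keep the construction and the greedy rule of~\cite{LM}, and only shorten the verification.

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. Section~\ref{sec:cat}, which is independent of it, contains the proof of Theorem~\ref{thm:cat}. We close with a consequence and a question in Section~\ref{sec:concl}.

\subsection{Notation and terminology}

All colourings are of edges. A colouring is \emph{rainbow $H$-free} if no copy of $H$ is rainbow under it. The path on $k$ vertices is $P_k$. The \emph{length} of a walk is its number of steps, and the walk is \emph{rainbow} if these steps have pairwise different colours.

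\section{General lower bound for connected graphs}\label{sec:lower}

We first recall the statement to be proved.

\genlower*

\begin{proof}
Suppose that $G$ is properly rainbow $H$-saturated, with $n$ vertices and at most $n-2$ edges. Then two of its components, $T_1$ and $T_2$, are trees. For $i\in\{1,2\}$, let $u_i,v_i,w_i,\ldots$ be a longest path in $T_i$. (If $T_i$ has fewer than three vertices, ignore the vertices and edges below that do not exist.) By maximality, every neighbour of $v_i$ other than $w_i$ is a leaf of $T_i$.

Take a rainbow $H$-free proper colouring of $G$. As $H$ is connected, both properties survive when the colours within one component are renamed bijectively. So we may assume that each $u_iv_i$ is red and each $v_iw_i$ is blue. Add the edge $u_1u_2$ in blue:
\[
w_1\edge{blue}v_1\edge{red}u_1\edge{blue}u_2\edge{red}v_2\edge{blue}w_2.
\]
The colouring is still proper, so there is now a rainbow copy $H'$ of $H$, and it must use $u_1u_2$. Being rainbow, $H'$ omits both $v_1w_1$ and $v_2w_2$, and it omits one of the two red edges, say $u_2v_2$. Being connected, $H'$ therefore consists of $u_2u_1$, $u_1v_1$, and edges from $v_1$ to other leaves of $T_1$. Thus $H$ is a subdivided star, a contradiction.
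\end{proof}

\section{Upper bound for caterpillars}\label{sec:cat}

We now turn to the upper bound, whose statement we repeat.

\caterpillar*

For $d\ge3$, let $A\subseteq\mathbb F_2^{d-1}$ consist of the $d-1$ standard basis vectors and their sum. The \emph{folded cube} $F_d$ has vertex set $\mathbb F_2^{d-1}$, with $x$ adjacent to $y$ when $x+y\in A$. We call $x+y$ the \emph{direction} of the edge $xy$. The graph $F_d$ is connected, and each vertex meets one edge in each of the $d$ directions. The only non-empty subset of $A$ with sum zero is $A$ itself, which gives the following.

\begin{obs}\label{obs:closed}
A closed walk in $F_d$ either uses every direction an even number of times, or uses all $d$ directions. A walk that uses each direction exactly once is an induced cycle.
\end{obs}

To see that the cycle is induced, note that a chord would express an element of $A$ as a sum of $j$ distinct elements of $A$, where $2\le j\le d-2$. This would give a zero-sum subset of size $j-1$ or $j+1$.

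The next lemma uses the greedy rule of~\cite[Claim 4.3]{LM}. Crawford, King, and Spiro~\cite{CKS} use the same rule in hypercubes, with the pigeonhole argument given below.

\begin{lemma}\label{lem:greedy}
Let $F_d$ be properly coloured, and let $J$ be a subgraph with minimum degree at least $t\ge1$. Every edge $x_0x_1$ of $J$ extends to a rainbow walk $x_0,x_1,\ldots,x_t$ in $J$ that is either a path or an induced cycle of $F_d$ of length $d$.
\end{lemma}

\begin{proof}
Put $f_1=x_0x_1$. For $j=2,\ldots,t$, choose an edge $f_j=x_{j-1}x_j$ of $J$ so that
\begin{enumerate}
\item[(i)] its colour differs from those of $f_1,\ldots,f_{j-1}$;
\item[(ii)] its direction differs from that of each earlier edge $f_h$ with $j-h\le t-j+1$.
\end{enumerate}
At $x_{j-1}$, these conditions exclude at most $j-1$ and $t-j+1$ edges respectively, and both exclude $f_{j-1}$. So at most $t-1$ edges are excluded, and the choice is possible.

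Suppose that a subwalk $f_{i+1},\ldots,f_{i+2s}$, with $s\ge1$, uses every direction an even number of times. It then uses at most $s$ directions, so some $f_h$ and $f_j$ with $i<h<j\le i+s+1$ have the same direction. But $j-h\le s\le t-i-s\le t-j+1$, contrary to (ii). By Observation~\ref{obs:closed}, the walk is therefore a path unless it uses all $d$ directions. In that case it uses each exactly once, since $t\le d$, and so it is an induced cycle.
\end{proof}

The following fact is also proved in~\cite[Lemma 4.2(1)]{LM}. Allowing the walk to close up lets us replace the distance estimates used there by a familiar remark about edges leaving a rainbow cycle (see, e.g., Halfpap and Palmer~\cite{HP}).

\begin{lemma}\label{lem:colours}
If a proper colouring of $F_d$ has no rainbow path of length $d$, then the same $d$ colours appear at every vertex.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greedy} with $J=F_d$ and $t=d$, each edge $xy$ lies on an induced rainbow cycle $C$ of length $d$. If an edge $xz$ had a colour missing from $C$, then $z\notin V(C)$, and going from $z$ to $x$ and on around $C$ would give a rainbow path of length $d$. Hence the colours at $x$ are exactly those of $C$, and likewise at $y$. The lemma follows because $F_d$ is connected.
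\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Put $d=\ell-1$ and $F=F_d$. Since $n\ge(k+1)2^{d-1}$, we can form an $n$-vertex graph $G$ by attaching at least $k$ pendant edges to every vertex of $F$. It has
\[n-2^{d-1}+d2^{d-2}=n+(\ell-3)2^{\ell-3}\]
edges. We show that $G$ is properly rainbow $T$-saturated.

Following Johnston and Rombach~\cite{JR}, colour the edges of $F$ by direction. By Observation~\ref{obs:closed}, $F$ then has no rainbow path of length $d$. Give each pendant edge its own new colour. Every copy of $T$ in $G$ contains a path of length $d+2$, whose middle $d$ edges lie in $F$. So this proper colouring is rainbow $T$-free.

Now let $e$ be a non-edge of $G$, and let $\phi$ be any proper colouring of $G+e$. We first find a rainbow path $x_1,\ldots,x_{d+2}$ with $x_1,\ldots,x_d\in V(F)$. If $F$ has a rainbow path of length $d$, we extend it by a pendant edge of an unused colour, which exists as $k>d$. Otherwise, by Lemma~\ref{lem:colours}, no colour used on $F$ appears on any other edge meeting $V(F)$. Choose a path $x,y,z$ and a subgraph $J\subseteq F$ as follows.
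\begin{itemize}
\item If $e$ has an end $x\in V(F)$, write $e=xy$ and let $yz$ be a pendant edge of $G$. Exactly one of $y,z$ lies in $F$. Delete it from $F$ to obtain $J$.
\item Otherwise, write $e=yz$ and let $x$ be the neighbour of $y$ in $G$. Delete the edges of colour $\phi(yz)$ from $F$ to obtain $J$.
\end{itemize}
In both cases $J$ contains $x$, has minimum degree at least $d-1$, and avoids the vertices $y,z$ and the colours $\phi(xy),\phi(yz)$. Lemma~\ref{lem:greedy} with $t=d-1$ gives a rainbow path in $J$ on $d$ vertices with end $x$. Appending $y,z$ gives the required path.

Finally, map $v_1,\ldots,v_\ell$ and the leaf adjacent to $v_\ell$ to $x_1,\ldots,x_{d+2}$. Each remaining vertex of $T$ is a leaf adjacent to some $v_i$ with $i\le d$. We embed these one at a time, using pendant edges at $x_i$. At each step at most $k-2$ colours have been used, and one of them is on a non-pendant edge at $x_i$. So at most $k-3$ pendant edges at $x_i$ have a used colour, and at most two more lead to $x_{d+1}$ or $x_{d+2}$. A pendant edge is therefore always available, and we obtain a rainbow copy of $T$.
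\end{proof}

\section{Concluding remarks}\label{sec:concl}

The argument for Theorem~\ref{thm:LM} in~\cite{LM} passes through the statement that no tree on three or more vertices is properly rainbow $H$-saturated. Our proof neither uses nor yields that statement.

Lane and Morrison~\cite[Question 7.4]{LM} asked whether, for large $n$, the subdivided star is the unique minimiser and the star the unique maximiser of $\prsat(n,T)$ among trees $T$ on $k\ge4$ vertices. Theorem~\ref{thm:lower} and~\eqref{eq:star} confirm the first assertion for all $n\ge k+3$. For large $n$, it can also be deduced from the bound in~\cite{Baker} together with the results on stars and double stars in~\cite{LM}. Our method says nothing about the second assertion.

Theorem~\ref{thm:lower} settles which connected graphs satisfy the bound $n-1$, but not which attain it. Equality holds for infinitely many $n$ when $H$ is a triangle or a broom of diameter $4$~\cite{LM,LM2}.

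\begin{question}
Which connected graphs $H$ satisfy $\prsat(n,H)=n-1$ for infinitely many $n$?
\end{question}

\end{document}
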